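# One maximum principle for closed Weingarten hypersurfaces in warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Andrade, Barbosa and de Lira on closed hypersurfaces of prescribed curvature in warped products. Their separate gradient and curvature estimates are replaced by one inequality: the largest principal curvature is at most a constant times the support function. It follows from one maximum principle computation, with no case distinctions. The proof also shows that two structural hypotheses of the original theorem are unnecessary.

## 1. Introduction

Let $(M^n,\sigma)$ be a closed Riemannian manifold and $I$ an open interval. Give $I\times M$ the metric $dt^2+h(t)^2\sigma$, where $h>0$ and $\kappa:=h'/h>0$. Fix $t_-<t_+$ in $I$ and put $K=[t_-,t_+]\times M$. All data are smooth, which is how we read "differentiable" in [ABL].

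Let $\Gamma\subset\mathbb R^n$ be an open symmetric convex cone with vertex at the origin, containing the positive cone. Let $f:\Gamma\to(0,\infty)$ be symmetric and concave, with $f_i=\partial f/\partial\lambda_i>0$. Put $\mathbf 1=(1,\dots,1)$ and $k(t)=f(\kappa(t)\mathbf 1)$. Let $\bar\psi$ be a constant such that
$$\limsup_{\lambda\to\lambda^0}f(\lambda)\le\bar\psi\qquad\text{for every }\lambda^0\in\partial\Gamma .$$

Write $\lambda_1\ge\dots\ge\lambda_n$ for the principal curvatures of the graph of $z:M\to I$, with the sign for which the slice $\{t\}\times M$ has curvatures $\kappa(t)$. The graph is *admissible* if $\lambda\in\Gamma$ everywhere.

**Theorem 1.** *Let $\psi$ be a positive function on $K$ with $\psi>\bar\psi$ and*
$$\text{(a) }\ \psi(t_-,\cdot)>k(t_-),\qquad \text{(b) }\ \psi(t_+,\cdot)<k(t_+),\qquad \text{(c) }\ \partial_t(h\psi)\le0 .$$
*Then there is a smooth $z:M\to(t_-,t_+)$ whose graph is admissible and satisfies $f(\lambda)=\psi$.*

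This contains the main theorem of [ABL], which in addition assumes positive lower bounds $\sum f_i\ge\delta(f)$ and $\sum f_i\lambda_i\ge\delta(f)$.

Let $\nu$ be the upward unit normal of a graph, and let $\tau=\langle h\partial_t,\nu\rangle\in(0,h]$ be its support function. Theorem 1 follows from one a priori estimate.

**Theorem 2.** *Let $\psi$ satisfy (c) and $\psi\ge m$ on $K$, where $m>\bar\psi$ is a positive constant. Then every smooth admissible graph $\Sigma\subset K$ with $f(\lambda)=\psi$ satisfies*
$$C^{-1}\le\lambda_1\le C\tau .$$
*Here $C$ depends only on $f$, the warped metric on $K$, $m$, and an upper bound for $\|\psi\|_{C^2(K)}$.*

This bounds the curvature from above. It also bounds $\tau$ from below, which is the gradient estimate.

### Previous work

The Euclidean theorem is due to Caffarelli, Nirenberg and Spruck [CNS4]. For elementary symmetric functions, Li and Oliker [LO] treated the sphere. Jin and Li [JL] treated hyperbolic space, using a technique of Sheng, Urbas and Wang [SUW].

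The proof in [ABL] begins with a long gradient estimate, which gives $\tau\ge2\varepsilon>0$. Following [JL], it then maximizes $\lambda_1e^{\beta\Phi}/(\tau-\varepsilon)$, where $\Phi'=h$. The third-order terms are handled by the formula for the second derivative of a function of eigenvalues, two cases according to the size of $\lambda_n/\lambda_1$, and a partition of the indices according to the size of $f_i/f_1$.

The most streamlined versions of this argument that I know are those of Spruck and Xiao [SX] and Chen, Li and Wang [CLW], written for $\sigma_2$ with $\psi$ depending also on $\nu$. Their gradient estimates are shorter, but they retain all of these steps. The later curvature estimates [Lu, Y] are specific to $\sigma_k$ and take a gradient bound as input.

### What is new

* There is no separate gradient estimate. We maximize $\lambda_1e^{\beta\Phi}/\tau$, and no constant in the computation depends on a lower bound for $\tau$.
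* The second derivative formula, the two cases and the partition of indices all disappear. We use the tangent plane inequality for a concave function in a rotating frame. One choice of the rotation speed cancels the bad terms exactly.
* Both $\delta$-hypotheses are removed. In particular, $f$ may be bounded, and $\psi$ may exceed $\sup f$ on part of $K$.

Several ingredients have precedents. The quotient $\lambda_1/\tau$ goes back to [CNS4], and the exponential weight to [SUW, JL]. Touching an extreme eigenvalue by a smooth function is as in [BCD]. Leaving the derivative of a frame free is in the spirit of Andrews' tensor maximum principle [A]. Optimizing our rotation would recover a third-order term used for $\sigma_k$ in [Lu, Y]. That the curvature term in Lemma 4 is $O(\tau)$ was used in [CLW]. The final continuation step is the usual one, as in [LO, JL, ABL].

## 2. Standard tools and notation

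Besides the Gauss, Codazzi and Ricci equations, we use three general facts. All three are also used in [ABL].

**(F) Functions of eigenvalues** [B, CNS3]. The symmetric matrices with eigenvalues in $\Gamma$ form an open convex set. On it, $F(B)=f(\lambda(B))$ is smooth and concave, and its gradient at $\operatorname{diag}(\lambda)$ is $\operatorname{diag}(f_i(\lambda))$. In particular,
$$F(B)-f(\lambda)\le\sum_i f_i(\lambda)(B_{ii}-\lambda_i).\tag{1}$$

**(R) Evans–Krylov and Schauder estimates** [GT, Chapters 6 and 17]. Let $G_s[z]=G(s,x,z,Dz,D^2z)$, $s\in[0,1]$, be a smooth family of elliptic operators on $M$, concave in $D^2z$. Smooth solutions of $G_s[z]=0$ whose 2-jets stay in a fixed compact subset of the domain of $G$ are uniformly bounded in every $C^j(M)$.

**(D) Continuation** [Li]. Let $G_s$, $s\in[0,1]$, be a smooth family of second-order operators, elliptic at every $z$ in an open set $U\subset C^{4,\alpha}(M)$. Suppose that
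$$Z=\{(s,z)\in[0,1]\times U:G_s[z]=0\}$$
is compact, and that $G_0$ has exactly one zero in $U$, with invertible linearization. Then $G_1$ has a zero in $U$. Indeed, the degree on a small neighbourhood of the set of all solutions is independent of $s$, and is $\pm1$ at $s=0$.

In Sections 2–4, $\Sigma$ is as in Theorem 2. The letter $C$ and the symbol $O(\cdot)$ involve only the data listed there. **They never depend on $\min\tau$, or on the parameters $c_i$ and $\beta$ introduced below.**

Let $g$ be the induced metric and $a(X,Y)=\langle\bar\nabla_X\nu,Y\rangle$ the second fundamental form. At a given point we use an orthonormal basis $e_i$ with $a_{ij}=\lambda_i\delta_{ij}$. Subscripts on functions on $\Sigma$, and subscripts after a semicolon, denote covariant derivatives on $\Sigma$. For an ambient function $\phi$,
$$\phi_{ii}=\bar\nabla^2\phi(e_i,e_i)-\lambda_i\,\partial_\nu\phi .\tag{2}$$
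With $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$, the Codazzi equation reads
$$a_{ij;l}-a_{il;j}=\langle\bar R(e_l,e_j)\nu,e_i\rangle .\tag{3}$$
Finally, put
$$T=\sum_i f_i,\qquad P=\sum_i f_i\lambda_i,\qquad S=\{\lambda\in\Gamma:f(\lambda)\ge m\}.$$
The set $S$ is closed in $\mathbb R^n$ because $m>\bar\psi$.

## 3. Three lemmas

**Lemma 3.** *On $\Sigma$ we have*
$$0\le P\le\psi,\qquad |\lambda_i|\le n\lambda_1,\qquad \lambda_1\ge C^{-1},\qquad T\ge C^{-1}.$$

*Proof.* For $\lambda\in\Gamma$ and $r>0$, concavity gives $0<f(r\lambda)\le f(\lambda)+(r-1)P$. Letting $r\to\infty$ and $r\to0$ gives $0\le P\le f$ on $\Gamma$.

By symmetry and convexity, $(\frac1n\sum\lambda_i)\mathbf 1\in\Gamma$. The inequality $P\ge0$ at that point gives $\sum\lambda_i\ge0$. Hence $|\lambda_i|\le n\lambda_1$, and $0\notin\Gamma$ since $\Gamma$ is open. So the closed set $S$ has positive distance from $0$, and $\lambda_1\ge C^{-1}$.

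To bound $T$, consider a maximum point of $\psi|_\Sigma$. There $\bar\nabla\psi$ is normal, so (c) gives $\tau\,\partial_\nu\psi=h\,\partial_t\psi\le-h'\psi$. As $0<\tau\le h$, we get $-\partial_\nu\psi\ge\kappa m$. Now $\psi_{11}\le0$ and (2) give $\lambda_1\le R$ at this point, where $R>0$ depends only on the data. Therefore $\psi\le f(R\mathbf 1)$ on all of $\Sigma$. By concavity, at every point of $\Sigma$,
$$f(2R\mathbf 1)\le\psi+2RT-P\le f(R\mathbf 1)+2RT .$$
Since $f(2R\mathbf 1)>f(R\mathbf 1)$, this bounds $T$ from below. ∎

Let $\Phi(t)=\int_{t_-}^th$ and $V=\bar\nabla\Phi=h\partial_t$. In a warped product $\bar\nabla_XV=h'X$ for all $X$. Hence
$$\Phi_{ii}=h'-\tau\lambda_i,\qquad \tau_i=\sum_ja_{ij}\Phi_j=\lambda_i\Phi_i .\tag{4}$$

**Lemma 4.** *On $\Sigma$ we have $\sum_i f_i\tau_{ii}\le\tau\sum_if_i\,(C-\lambda_i^2)$.*

*Proof.* Differentiate $\tau_i=\sum_j a_{ij}\Phi_j$ and use (3), (4) and the symmetries of $\bar R$:
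$$\tau_{ii}=\sum_ja_{ii;j}\Phi_j+h'\lambda_i-\tau\lambda_i^2+\langle\bar R(e_i,\nu)\nabla\Phi,e_i\rangle .$$
The last term is $O(\tau)$. Indeed, $\nabla\Phi=V-\tau\nu$, and the identity $\bar R(X,Y)V=X(h')Y-Y(h')X$ gives $\langle\bar R(e_i,\nu)V,e_i\rangle=-\tau h''/h$.

Differentiating the equation gives $\sum_if_ia_{ii;j}=\psi_j$. Also $\sum_j\psi_j\Phi_j=h\,\partial_t\psi-\tau\,\partial_\nu\psi$. Thus
$$\sum_if_i\tau_{ii}\le(h\,\partial_t\psi+h'P)-\tau\,\partial_\nu\psi+\tau\sum_if_i(C-\lambda_i^2).$$
The first bracket is at most $\partial_t(h\psi)\le0$, because $P\le\psi$. Finally, $|\partial_\nu\psi|\le CT$ by Lemma 3. ∎

**Lemma 5 (rotating frame).** *Let $u$ be a smooth function on $\Sigma$ with $u\ge\lambda_1$, and with equality at $p$. Let $c_1=0$ and let $c_2,\dots,c_n$ be any real numbers. Then at $p$,*
$$0\le\sum_if_i\Big[u_{ii}+\lambda_1\lambda_i^2-\lambda_1^2\lambda_i+C\lambda_1+4c_iu_i+2c_i^2(\lambda_1-\lambda_i)+C|c_i|\Big].\tag{5}$$

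*Proof.* Let $\gamma(r)$ be the geodesic of $\Sigma$ with $\gamma(0)=p$ and $\gamma'(0)=e_1$. Identify the tangent spaces along $\gamma$ by parallel transport. Define a skew-symmetric map $J$ by
$$Je_1=-\sum_jc_je_j,\qquad Je_i=c_ie_1\quad(i>1).$$
The frame $E_i(r)=e^{rJ}e_i$ is orthonormal. Apply (1) to the matrix $a(E_i,E_j)$ at $\gamma(r)$, and use $a(E_1,E_1)\le u$. With $f_i$ and $\lambda_i$ frozen at $p$, we obtain
$$\psi(\gamma(r))-\psi(p)\le f_1\big(u(\gamma(r))-\lambda_1\big)+\sum_{i>1}f_i\big(a(E_i,E_i)-\lambda_i\big).$$
Equality holds at $r=0$, so we may compare second derivatives there. For $i>1$ we have $E_i'(0)=c_ie_1$ and $E_i''(0)=-c_i\sum_jc_je_j$. Hence
$$\psi_{11}\le f_1u_{11}+\sum_{i>1}f_i\big[a_{ii;11}+4c_ia_{1i;1}+2c_i^2(\lambda_1-\lambda_i)\big].\tag{6}$$

It remains to commute derivatives. Transport $e_1$ parallelly along the geodesic from $p$ in the direction $e_i$. Then $u-a(e_1,e_1)$ has a minimum at $p$, so $a_{11;i}=u_i$ and $a_{11;ii}\le u_{ii}$.

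The right side of (3) is a bounded tensor on $\Sigma$. Its covariant derivative is $O(1+|a|)$, which is $O(\lambda_1)$ by Lemma 3. By the Gauss equation, the sectional curvature of $\Sigma$ on $e_1\wedge e_i$ is $\lambda_1\lambda_i+O(1)$. So (3) and the Ricci identity give
$$a_{1i;1}=a_{11;i}+O(1)=u_i+O(1)$$
and
$$\begin{aligned}
a_{ii;11}&=a_{1i;i1}+O(\lambda_1)\\
&=a_{1i;1i}+(\lambda_i-\lambda_1)\lambda_1\lambda_i+O(\lambda_1)\\
&\le u_{ii}+\lambda_1\lambda_i^2-\lambda_1^2\lambda_i+C\lambda_1 ,
\end{aligned}$$
where the last step uses $a_{1i;1i}=a_{11;ii}+O(\lambda_1)$. Finally, (2) and Lemma 3 give $|\psi_{11}|\le C\lambda_1T$. Substituting into (6) proves (5). ∎

The lemma does not require $\lambda_1$ to be a simple eigenvalue.

## 4. Proof of Theorem 2

For $\beta>0$, let $N>0$ be the maximum of $\lambda_1e^{\beta\Phi}/\tau$ on $\Sigma$, attained at $p$. We claim that, for a large $\beta$ depending only on the data,
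$$\rho:=\frac{\lambda_1(p)}{\beta\,\tau(p)}<1 .$$
The claim gives $N\le\beta e^{\beta\Phi(t_+)}$. Since $\Phi\ge0$, we have $\lambda_1\le N\tau$ everywhere. Together with Lemma 3, this proves the theorem.

Suppose that $\rho\ge1$. The function $u=N\tau e^{-\beta\Phi}$ satisfies the hypothesis of Lemma 5. Put $b_i=\beta\Phi_i$. At $p$ we have $u=\lambda_1$ and, by (4), $u\tau_i/\tau=\rho\lambda_ib_i$. Therefore
$$u_i=(\rho\lambda_i-\lambda_1)b_i,\qquad
u_{ii}=\lambda_1\Big(\frac{\tau_{ii}}\tau-\beta h'+\beta\tau\lambda_i\Big)+(\lambda_1-2\rho\lambda_i)b_i^2 .$$
Insert these into (5) and apply Lemma 4. The terms $\lambda_1\sum f_i\lambda_i^2$ cancel, leaving
$$0\le\lambda_1(C-\beta h')T+\lambda_1(\beta\tau-\lambda_1)P+\sum_if_iQ_i,\tag{7}$$
where
$$Q_i=(\lambda_1-2\rho\lambda_i)b_i^2+4c_ib_i(\rho\lambda_i-\lambda_1)+2c_i^2(\lambda_1-\lambda_i)+C|c_i| .$$
Since $\rho\ge1$ and $P\ge0$, the middle term of (7) is nonpositive. So is $Q_1=(1-2\rho)\lambda_1b_1^2$.

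For $i>1$ take $c_i=\theta b_i$, with $\theta\in[\frac12,1]$. Then
$$Q_i=\Big[\big(2(1-\theta)^2-1\big)\lambda_1+2\big(\rho(2\theta-1)-\theta^2\big)\lambda_i\Big]b_i^2+C\theta|b_i| .$$
The expression $\rho(2\theta-1)-\theta^2$ equals $-\frac14$ at $\theta=\frac12$, and equals $\rho-1\ge0$ at $\theta=1$. **Choose $\theta$ so that it vanishes.** Then $\lambda_i$ drops out, and the coefficient of $\lambda_1b_i^2$ is at most $-\frac12$. Hence
$$Q_i\le-\tfrac12\lambda_1b_i^2+C|b_i|\le\frac{C^2}{2\lambda_1}.$$
By Lemma 3, the right side is at most a constant times $\lambda_1$. So (7) becomes
$$0\le\lambda_1(C-\beta h')T,$$
with $C$ independent of $\beta$. This is false once $\beta>C/\min_{[t_-,t_+]}h'$, which proves the claim. ∎

## 5. Proof of Theorem 1

Let $D$ be the connection of $\sigma$ and $W=\sqrt{h^2+|Dz|^2}$. The graph of $z$ has
$$g=h^2\sigma+dz\otimes dz,\qquad a=\frac{-hD^2z+2h'\,dz\otimes dz+h^2h'\sigma}{W},\qquad\tau=\frac{h^2}{W}.\tag{8}$$
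Thus all $\lambda_i\ge\kappa(z)$ at a maximum of $z$, and all $\lambda_i\le\kappa(z)$ at a minimum. For an admissible graph it follows that
$$f(\lambda)\ge k(z)\ \text{ at a maximum of }z,\qquad f(\lambda)\le k(z)\ \text{ at a minimum of }z.\tag{9}$$

**The homotopy.** Fix $\ell>0$ with $\ell>(\log(hk))'$ on $[t_-,t_+]$. For $t_0\in(t_-,t_+)$ set
$$\psi^0(t)=k(t)\,e^{\ell(t_0-t)} .$$
This function satisfies (a), (b) and (c), and in particular it is decreasing. By (b) for $\psi$, we have $k(t_+)>\bar\psi$. So we can fix $t_0$ close enough to $t_+$ that $\psi^0>\bar\psi$ on $[t_-,t_+]$.

The functions $\psi^s=s\psi+(1-s)\psi^0$, $0\le s\le1$, then satisfy (a), (b) and (c). They have a common positive lower bound $m>\bar\psi$ and a common $C^2$ bound. Put
$$G_s[z]=f(\lambda[z])-\psi^s(z,\cdot),\qquad U=\{z\in C^{4,\alpha}(M):t_-<z<t_+,\ z\text{ admissible}\}.$$
By (F) and (8), $G_s$ is elliptic on $U$ and concave in $D^2z$. We check the hypotheses of (D).

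**Compactness.** Solutions in $U$ are smooth by Schauder theory. By Theorem 2 and Lemma 3, they satisfy $\tau\ge C^{-1}$ and $|\lambda|\le C$, uniformly in $s$. By (8), $Dz$ and $D^2z$ are uniformly bounded. Moreover, $\lambda$ stays in the compact subset $S\cap\{|\lambda|\le C\}$ of $\Gamma$.

By (R), every sequence in $Z$ therefore has a subsequence converging smoothly to an admissible solution with $t_-\le z\le t_+$. By (9), (a) and (b), the limit takes neither of the values $t_\pm$. So $Z$ is compact.

**The equation at $s=0$.** The constant $t_0$ is a solution. By (9), any solution has $\max z\le t_0\le\min z$, so it is the only one. By (8), the linearization there is
$$v\longmapsto-\frac{f_1(\kappa(t_0)\mathbf 1)}{h(t_0)^2}\,\Delta_\sigma v+\ell\,k(t_0)\,v .$$
This is invertible from $C^{4,\alpha}(M)$ to $C^{2,\alpha}(M)$, because $f_1>0$ and $\ell k(t_0)>0$.

By (D), $G_1$ has a zero in $U$. This is the required function $z$. ∎
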